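# Quantized atom transfer on Shapiro steps in strongly-interacting Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the nonlinear hydrodynamics of a moving Josephson barrier between two superfluids with a general equation of state. Until the emitted sound breaks or returns, the junction phase obeys an exact first-order equation. This gives the overdamped circuit model with a bounded error and a calculated conductance. On the $n$-th Shapiro step the barrier transfers $nK$ pairs per cycle, where $K$ is the Luttinger parameter of the reservoirs. Assuming a hydrodynamic long-time limit, we obtain the corrections to this law to all orders and show that they do not depend on the drive amplitude or on the barrier. For a unitary gas with present parameters they are about $5\times10^{-4}$. The chemical potential difference inferred from atom numbers equals $n\hbar\omega$ only at special times, and we give a readout that removes this dependence. At finite temperature, all plateaus acquire a common slope that we find in closed form.

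---

A nonlinear system that synchronizes with a drive can convert a frequency into another physical quantity. The Josephson junction is the best-known case [1]. When its phase $\phi$ advances by $2\pi n$ in every period of a drive of frequency $\omega$, the mean voltage is pinned to a Shapiro step [2]. The same mechanism has been proposed as a chemical potential standard for atomic gases [3].

Following a proposal based on an oscillating barrier [4], Del Pace *et al.* observed Shapiro steps in strongly-interacting Fermi gases [5], and Bernhart *et al.* observed them in a Bose gas [6]. Both reported plateaus at $\Delta\mu=n\hbar\omega$. Mean-field simulations have since covered the BEC-BCS crossover in a ring [7], and classical-field simulations have treated the potential-biased junction [8].

These studies rely on numerics and on circuit models with fitted parameters, and they leave three questions open. First, the overdamped model fits even though the Stewart-McCumber parameter is large, with $\beta_c\approx14$ in Ref. [5] and $\beta_c\gg1$ throughout Ref. [7]. Second, $\Delta\mu$ is inferred from atom numbers in reservoirs that are out of equilibrium. Third, the accuracy of the quantization in a compressible gas is unknown.

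Part of the answer is known in linear acoustics. Phonon emission damps a weak link Ohmically, and finite leads modify this damping [9–11]. In a Luttinger liquid, a phase slip displaces $K$ particles [12]. Beyond linear order, Riemann invariants have been used to match a steady flow over a barrier to outgoing waves [13].

In this work, we treat the driven junction without linearizing the reservoirs. We derive its phase equation, the value of its plateaus, and the relation of both to a density image. Derivations are given in the Supplementary materials.

## Modeling the driven atomic junction

We describe each reservoir by the line density $\rho$ of pairs of mass $M$, the phase $\theta$, and the velocity $u=(\hbar/M)\partial_x\theta$. At zero temperature and long wavelengths,

$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad \hbar\,\partial_t\theta+\mu(\rho)+\tfrac12Mu^2=0. \tag{1}
$$

Interactions enter the bulk only through the chemical potential per pair, $\mu(\rho)$, so no mean-field approximation is involved. We define

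$$
c=\sqrt{\rho\mu'/M},\qquad Z=\frac{Mc}{\rho},\qquad w(\rho)=\int_{\rho_0}^{\rho}\frac{c(\rho')}{\rho'}\,d\rho',
$$

and assume that $\mu$ is smooth, $c>0$, and $\rho c$ increases with $\rho$. A gas is polytropic if $c\propto\rho^\sigma$. With the vertical harmonic confinement of Ref. [5], $\sigma=1/4$ at unitarity and $\sigma=1/3$ for the molecular condensate.

The gas starts at rest in the box $|x|<L/2$, with density $\rho_0$, sound speed $c_0$ and $\theta=0$. The barrier starts at the center and follows a trajectory $X(t)$. Once the drive is on, its velocity is $v=v_{DC}+\omega x_{AC}\cos\omega t$, with $|v|<c_0$. Subscripts $L$ and $R$ label its two faces, and $\phi=\theta_L-\theta_R$. The current through it satisfies

$$
J=\rho_R(v-u_R)=\rho_L(v-u_L), \tag{2}
$$

$$
J=I_c(\rho_L,\rho_R)\sin\phi+G_J\hbar\dot\phi . \tag{3}
$$

The critical current is a smooth symmetric function of the two densities and is small compared with $\rho_0c_0$. Without arguments, $I_c$ denotes its value at rest. The conductance $G_J\ge0$ accounts for any dissipation inside the barrier.

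Differentiating $\theta$ along the trajectory gives the Josephson-Anderson relation [14],

$$
\hbar\dot\phi=B_R-B_L,\qquad B=\mu+\tfrac12M(u-v)^2 . \tag{4}
$$

The measured quantity is the excess of pairs on the right, $\Delta N=\int_X^{L/2}(\rho-\rho_0)\,dx$. It obeys $d\Delta N/dt=\rho_0v-J$. The natural scales are

$$
K=\frac{h\rho_0}{2Mc_0},\qquad G=\frac Kh,\qquad \tau=\frac{L}{2c_0}.
$$

In error estimates, $\eta$ denotes a common bound on $|v|/c_0$, $|u|/c_0$, $|\rho/\rho_0-1|$ and $I_c/\rho_0c_0$.

## Phase dynamics and synchronization

**Result 1.** *Suppose that the flow is smooth and subsonic relative to the barrier, and that no echo has returned from the walls. Then the densities at the barrier are fixed by*

$$
J=\rho_R\,[v-w(\rho_R)]=\rho_L\,[v+w(\rho_L)], \tag{5}
$$

*and the phase obeys*

$$
\hbar\dot\phi=\int_J^{\rho_0v}\big[Z(\rho_R)+Z(\rho_L)\big]\,dJ' . \tag{6}
$$

*Under the integral, the densities solve Eq. (5) with $J'$ in place of $J$.*

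Equations (3), (5) and (6) form a closed first-order equation for $\phi$, with no expansion in the Mach number. Such an equation has a unique mean winding rate, so it allows neither hysteresis nor chaos, at any interaction strength.

For a polytropic gas it takes the form

$$
\hbar(G+G_J)\dot\phi+I_c\sin\phi=\rho_0v+e(t),\qquad |e|\le\varepsilon=O(\rho_0c_0\eta^3). \tag{7}
$$

This is the overdamped circuit model, with an error of relative order $\eta^2$. As a function of $I_{DC}=\rho_0v_{DC}$, each edge of each integer step lies within $\varepsilon$ of the corresponding edge for $e=0$. Any fractional step has width at most $2\varepsilon$.

Equation (7) also explains the large values of $\beta_c$. The reservoirs have capacitance $C=\rho_0L/4Mc_0^2=G\tau$. For $G_J=0$, therefore,

$$
\beta_c=\frac{I_cC}{\hbar G^2}=\omega_c\tau,\qquad \omega_c=\frac{I_c}{\hbar G},
$$

where $\omega_c$ is the relaxation rate of the phase. A large $\beta_c$ means that the phase relaxes long before the first echo arrives, so it *favors* overdamped behavior in this time window.

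The solution also identifies an exactly quantized observable. Until the sound breaks or reaches the walls,

$$
\int_X^{L/2}w(\rho)\,dx-\int_{-L/2}^{X}w(\rho)\,dx=\frac{\hbar\phi}{M}. \tag{8}
$$

If the barrier is stopped, $\phi$ relaxes exponentially to a multiple of $2\pi$, and the left side becomes a multiple of $h/M$. This removes the fractional winding that rounds a staircase measured over a few cycles.

At unitarity, $w=4c_0[(\rho/\rho_0)^{1/4}-1]$. One density image with a known number of phase slips then yields $c_0$. The Bertsch parameter $\xi$ follows from $Mc_0^2=\xi^{3/4}E_F$, with $E_F$ the Fermi energy in this confinement.

## Height of the Shapiro steps

After many cycles, the emitted sound steepens and is absorbed, and Result 1 no longer applies. Conservation laws still fix the plateau.

We take infinitely long reservoirs and assume a **hydrodynamic limit**: on scales that grow in proportion to $t$, the flow approaches a weak-amplitude, self-similar solution of Eq. (1). This assumption is stated precisely in the Supplementary materials. It leaves the dynamics near the barrier unrestricted, and Eq. (3) is not needed.

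Define $W(\rho)=w(\rho)$ for $\rho\le\rho_0$, and

$$
W(\rho)=\sqrt{\frac{2\,[\mu(\rho)-\mu(\rho_0)]\,(\rho-\rho_0)}{M(\rho+\rho_0)}}\qquad\text{for }\rho>\rho_0 .
$$

**Result 2.** *Assume the hydrodynamic limit, and let $\phi(t)/t\to n\omega$. Then the mean current $\bar J$ and the uniform densities that develop on the two sides are the unique solution near the state of rest of*

$$
\begin{gathered}
\bar J=\rho_R\,[v_{DC}-W(\rho_R)]=\rho_L\,[v_{DC}+W(\rho_L)],\\[2pt]
\mu(\rho_R)-\mu(\rho_L)+\frac{M\bar J^2}{2}\Big(\frac1{\rho_R^2}-\frac1{\rho_L^2}\Big)=n\hbar\omega .
\end{gathered} \tag{9}
$$

The drive amplitude, the waveform, the current-phase relation and the dissipation are all absent from Eq. (9). They decide which step is occupied, but they do not affect its height.

Set $\nu=n\hbar\omega/2Mc_0^2$, $V=v_{DC}/c_0$ and $\eta_0=\max(\nu,|V|)$. For a polytropic gas and $n\ge1$, the number of pairs transferred per cycle is

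$$
N_{\rm cyc}=nK\Big[1+\frac{1-\sigma}{2}\,\nu(V-\nu)-\frac{1-\sigma^2}{48}\,\nu^2+O(\nu\eta_0^2)\Big]. \tag{10}
$$

The local chemical potential difference is

$$
\mu(\rho_R)-\mu(\rho_L)=n\hbar\omega\,\big[1+(V-\nu)^2+O(\eta_0^3)\big]. \tag{11}
$$

We evaluate these expressions with the parameters of Ref. [5]. These are $2\times10^4$ pairs of $^6$Li, $L=125\,\mu$m, and a chemical potential per pair of $h\times11.8$ kHz at unitarity or $h\times1.2$ kHz in the condensate. The last column below is the correction in Eq. (10) on the first step, at 175 Hz and $v_{DC}=1.5$ mm/s.

| Gas | $c_0$ (mm/s) | $K$ | $\tau$ (ms) | Correction |
|---|---|---|---|---|
| Unitary | 14 | 190 | 4.5 | $5\times10^{-4}$ |
| Molecular condensate | 5.2 | 520 | 12 | $6\times10^{-3}$ |

Strong interactions stiffen the gas and improve the quantization by an order of magnitude. At unitarity, the correction in Eq. (11) is about $9\times10^{-3}$ for the same drive. The transferred atom number is thus quantized more accurately than the chemical potential itself.

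## Reading the steps in a finite box

Experiments infer the chemical potential difference from the imbalance, as $\Delta\mu_{\rm im}=\Delta N/C$. The following sum rule relates this estimate to the phase. It allows shocks and any number of echoes, and it does not use Eq. (3).

**Result 3.** *Set $\Delta N=\phi=0$ at negative times. Every weak solution of Eqs. (1) and (2), with $\theta$ continuous in each reservoir, satisfies*

$$
\Delta N(t)+\Delta N(t-2\tau)=\frac{K}{2\pi}\big[\phi(t)-\phi(t-2\tau)\big]+O(\eta^2\rho_0c_0t). \tag{12}
$$

For $t<2\tau$, each phase slip transfers $K$ pairs to leading order, and $\Delta\mu_{\rm im}=\hbar\phi/\tau$. On the $n$-th step, apart from the bounded part of the phase,

$$
\Delta\mu_{\rm im}=n\hbar\omega\,\frac t\tau . \tag{13}
$$

If locking persists beyond $2\tau$, Eq. (12) continues this ramp as a triangle wave between $0$ and $2n\hbar\omega$. It equals $n\hbar\omega$ only at odd multiples of $\tau$. This makes quantitative the remarks in Refs. [5,7] that the imaging time must be matched to the propagation of sound.

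For a drive lasting three cycles and less than $2\tau$, Eq. (13) gives the frequency-independent height $3nh/\tau$. This falls below $n\hbar\omega$ above about 670 Hz at unitarity and 250 Hz in the condensate. The first value is of the order of the 500 Hz at which Ref. [5] reports reduced heights.

Equation (13) also predicts heights above $n\hbar\omega$ for $\tau<t<2\tau$. We have not reanalyzed the data of Ref. [5], where start-up transients and surviving vortices also contribute. Varying $t$ at fixed $\omega$ would test the prediction directly.

The sum rule also shows how to recover the standard. Choose $2\tau$ to be a whole number of drive periods, and let the phase follow a locked orbit between $t-2\tau$ and $t$. Then, to leading order in $\eta$,

$$
\tfrac12\big[\Delta\mu_{\rm im}(t)+\Delta\mu_{\rm im}(t-2\tau)\big]=n\hbar\omega . \tag{14}
$$

The average of two images is independent of the imaging time and of any sloshing excited earlier.

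## Shapiro steps at finite temperature

At finite temperature, the barrier emits both first and second sound, with speeds $c_1$ and $c_2$. Let $\rho_S$ and $\rho_N$ be the superfluid and normal densities, and let $s$ be the entropy per unit length. Write $\mu_\rho$ and $\mu_s$ for the partial derivatives of $\mu(\rho,s)$, and set $A=Mc_1c_2/\rho_S$.

**Result 4.** *In linear, nondissipative two-fluid hydrodynamics, with a barrier that blocks the normal component, and before the first echo,*

$$
\Delta N=K_T\frac{\phi}{2\pi}+\kappa X,\qquad
K_T=\frac h2\,\frac{c_1+c_2}{\mu_\rho+A},\qquad
\kappa=\frac{A\rho_N-s\mu_s}{\mu_\rho+A}. \tag{15}
$$

The phase equation remains first order, $K_T\dot\phi/2\pi+J=(\rho_0-\kappa)v$, and the transfer per cycle becomes

$$
N_{\rm cyc}=nK_T+\frac{2\pi\kappa}{\omega}\,v_{DC}.
$$

The plateaus stay equally spaced, but all of them, including the zeroth, have the same slope. Both the spacing and the slope depend on the superfluid density. At zero temperature, $K_T\to K$ and $\kappa\to0$.

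## Conclusions

We have derived the Shapiro staircase of an atomic junction from the hydrodynamics of its reservoirs. The overdamped dynamics follows from sound emission, and it depends on interactions through the equation of state and the barrier parameters. The plateaus are most accurately expressed as a transfer of $nK$ pairs per cycle, with the corrections of Eq. (10). Equations (8) and (14) provide readouts suited to equation-of-state measurements and to a chemical potential standard.

These statements have definite limits. Locking is established for the phase equation of Result 1, which applies before wave breaking and echoes. The 175 Hz unitary runs of Ref. [5] outlast this window, and among our results only Result 3 extends to them. Result 2 assumes both locking and the hydrodynamic limit.

The model omits transverse excitations, the heat left by absorbed sound, and vortices or solitons that survive far from the barrier. The quoted accuracies are therefore those of the model. Including these effects is the next step toward a full error budget for an atomic Shapiro standard.

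## Supplementary materials

### Reduction to the phase equation

For smooth solutions of Eq. (1), $u\pm w$ is constant along the characteristics $dx/dt=u\pm c$ [15]. On the right of the barrier, subsonic backward characteristics run toward it. Until the echo arrives, they originate in the gas at rest, so $u=w(\rho)$. On the left, $u=-w(\rho)$ for the same reason. Equation (2) then becomes Eq. (5).

At fixed $v$, using $\rho w'=c$ and $\rho\mu'=Mc^2$, we find

$$
\begin{aligned}
\frac{\partial J}{\partial\rho_R}&=-(c_R-v+u_R), &\qquad \frac{\partial B_R}{\partial\rho_R}&=Z(\rho_R)\,(c_R-v+u_R),\\
\frac{\partial J}{\partial\rho_L}&=c_L+v-u_L, & \frac{\partial B_L}{\partial\rho_L}&=Z(\rho_L)\,(c_L+v-u_L).
\end{aligned} \tag{S.1}
$$

The factors in parentheses are positive for subsonic flow. Since $w+c$ increases with $\rho$, each factor is positive on an interval that contains both $\rho_0$ and the actual density. Equation (5) is invertible there, and

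$$
\frac{\partial(B_R-B_L)}{\partial J}=-Z(\rho_R)-Z(\rho_L).
$$

At $J=\rho_0v$, both densities equal $\rho_0$ and $B_R=B_L$. Integrating from this point and using Eq. (4) proves Eq. (6).

To close the equation, insert Eqs. (5) and (6) into $J-G_J\hbar\dot\phi-I_c(\rho_L,\rho_R)\sin\phi=0$. The derivative of the left side with respect to $J$ is at least

$$
1-\sum_{i=L,R}\frac{|\partial I_c/\partial\rho_i|}{c_i-|v-u_i|},
$$

which is positive for a tunnel barrier. For $I_c=0$ there is a root between $0$ and $\rho_0v$, and it continues uniquely to small $I_c$. Thus $J$ and $\dot\phi$ are smooth functions of $(\phi,v)$.

Conversely, for a smoothly started drive, a solution of the phase equation generates a solution of Eq. (1). On the right, assign the values $\rho_R(t_0)$ and $u_R(t_0)$ to the line

$$
x=X(t_0)+\Lambda(t_0)(t-t_0),\qquad \Lambda=u_R+c_R .
$$

Because $\partial x/\partial t_0=-(\Lambda-v)+\dot\Lambda\,(t-t_0)$, these lines do not cross for

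$$
t-t_0<\frac{\min(\Lambda-v)}{\max|\dot\Lambda|}.
$$

The construction on the left is the mirror image. At fixed $\rho_0v/I_c$ and $\omega/\omega_c$, this window contains of order $1/\eta$ drive periods. If the ends absorb the sound within it, the solution holds for all time.

Until the sound reaches the walls, the phases at the two walls are equal. Integrating $\partial_x\theta$ across the box, including the jump at the barrier, gives $\int u\,dx=\hbar\phi/M$. With $u=\pm w$, this is Eq. (8).

### Polytropic expansion and step edges

In this subsection and the next, expansions use units $\rho_0=c_0=M=1$. Let $d=v-J$. For a polytropic gas, $\rho=(1+\sigma w)^{1/\sigma}$, so

$$
Z=1-(1-\sigma)\big(w-\tfrac12w^2\big)+O(w^3).
$$

Both $w_R$ and $w_L$ vanish at $d=0$, and Eq. (5) gives

$$
w_R=d\,[1+J+O(\eta^2)],\qquad w_L=-d\,[1-J+O(\eta^2)].
$$

Hence

$$
Z(\rho_R)+Z(\rho_L)=2-(1-\sigma)(2Jd-d^2)+O(d\eta^2).
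$$

Integrating at fixed $v$, with $J'=v-d'$ and $d'$ running from $0$ to $d$, yields

$$
\hbar\dot\phi=2d-(1-\sigma)Jd^2+O(d^2\eta^2). \tag{S.2}
$$

Moreover, $\rho_L+\rho_R-2=O(\eta^2)$. By symmetry, the critical current therefore differs from $I_c$ by a relative amount $O(\eta^2)$. Inserting Eq. (3) into Eq. (S.2), with $G=1/2$, gives Eq. (7).

Let $\Omega_0(I_{DC})$ be the winding rate of Eq. (7) with $e=0$, and let $\Omega$ be that of the exact equation. By the comparison principle for scalar differential equations, the exact phase stays between the two solutions with $e=\pm\varepsilon$ and the same initial value. Thus

$$
\Omega_0(I_{DC}-\varepsilon)\le\Omega(I_{DC})\le\Omega_0(I_{DC}+\varepsilon). \tag{S.3}
$$

Suppose that $\Omega_0=n\omega$ exactly on $[I_-,I_+]$. Then Eq. (S.3) gives $\Omega=n\omega$ on $[I_-+\varepsilon,I_+-\varepsilon]$. Since $\Omega_0$ is nondecreasing, it also gives $\Omega\ne n\omega$ outside $[I_--\varepsilon,I_++\varepsilon]$.

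For a sinusoidal current-phase relation, $\Omega_0$ has plateaus only at integer multiples of $\omega$ [16]. If $\Omega$ took one noninteger multiple at both $I_1$ and $I_2>I_1+2\varepsilon$, Eq. (S.3) would force $\Omega_0$ to equal that value on $[I_1+\varepsilon,I_2-\varepsilon]$. This is impossible, which proves the bound on fractional steps.

### Long-time plateau

Let $\mathcal N(x,t)=\int_x^\infty(\rho-\rho_0)\,dx'$. Number conservation makes $\mathcal N$ continuous across the barrier, where it equals $\Delta N$.

The hydrodynamic limit is the following assumption. As $\lambda\to\infty$, the functions $\lambda^{-1}\mathcal N(\lambda x,\lambda t)$ and $\lambda^{-1}\theta(\lambda x,\lambda t)$ converge locally uniformly on each side, up to the barrier. Their limits describe a weak-amplitude, subsonic, self-similar solution of Eq. (1), composed of constant states, centered rarefactions and admissible shocks.

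In this limit the barrier, together with any bounded region around it, shrinks to the ray $x=v_{DC}t$. A self-similar solution of this kind contains at most one wave of each family [17]. Only the forward family outruns the barrier on the right, and only the backward family does so on the left. Each side therefore has one uniform state next to the barrier, joined to the gas at rest by a single wave.

On the right, a rarefaction has $\rho<\rho_0$ and $u=w(\rho)$. A shock of speed $U$ has $\rho>\rho_0$ and obeys the jump conditions of Eq. (1),

$$
U(\rho-\rho_0)=\rho u,\qquad Uu=\tfrac12u^2+\frac{\mu(\rho)-\mu(\rho_0)}{M}.
$$

Eliminating $U$ gives $u=W(\rho)$. Thus $u_R=W(\rho_R)$ and, by reflection, $u_L=-W(\rho_L)$.

Along the ray $x=v_{DC}t$, the limiting fields on either side satisfy

$$
\frac{d\mathcal N}{dt}=\rho_0v_{DC}-\rho\,(v_{DC}-u),\qquad
\hbar\frac{d\theta}{dt}=-B+\tfrac12Mv_{DC}^2 .
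$$

Continuity of $\mathcal N$ gives the first line of Eq. (9), together with $\Delta N/t\to\rho_0v_{DC}-\bar J$. The jump of $\theta$ grows as $n\omega t$, which gives the second line.

Linearized about the state of rest, Eq. (9) reads $\bar J=V-w_R=V+w_L$ and $w_R-w_L=2\nu$. This system is nonsingular, so the implicit function theorem gives existence and uniqueness near rest. For $\nu>0$, the shock is on the right. This proves Result 2.

For a polytropic gas, with $y=\ln\rho>0$,

$$
\frac{W^2}{w^2}=\frac{\sigma\tanh(y/2)}{\tanh(\sigma y/2)},\qquad\text{so}\qquad W=w-\frac{1-\sigma^2}{24}\,w^3+O(w^4).
$$

Now set $d=V-\bar J$. At fixed $\bar J$ and $V$, replacing $w$ by $W$ raises both $w_R$ and $B_R$ by $(1-\sigma^2)d^3/24+O(d^3\eta_0)$. Adding this to Eq. (S.2) gives

$$
2\nu=2d-(1-\sigma)\bar Jd^2+\frac{1-\sigma^2}{24}\,d^3+O(d^2\eta_0^2). \tag{S.4}
$$

Solving for $d$ and using $N_{\rm cyc}/nK=d/\nu$ yields Eq. (10). Any other shock rule with $W-w=O(w^3)$ would change only the coefficient of the last explicit term in Eq. (10).

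Finally, $\rho_R^{-2}-\rho_L^{-2}=-4\nu\,[1+O(\eta_0)]$. Inserting this into the second line of Eq. (9) yields Eq. (11).

### Echo sum rule

Extend the state of rest to negative times. In the right reservoir, define

$$
\Sigma=-\frac{\hbar\theta+\mu(\rho_0)t}{M},\qquad
Q=\frac{c_0}{\rho_0}\int_x^{L/2}\delta\rho\,dx',\qquad
Y_\pm=\Sigma\pm Q,
$$

where $\delta\rho=\rho-\rho_0$. These functions are Lipschitz, even across shocks. By Eq. (1), almost everywhere,

$$
(\partial_t\pm c_0\partial_x)Y_\pm=\frac{\mu(\rho)-\mu(\rho_0)-\mu'(\rho_0)\,\delta\rho}{M}+\frac{u^2}{2}\pm\frac{c_0u\,\delta\rho}{\rho_0}=O(c_0^2\eta^2). \tag{S.5}
$$

This bound can be integrated along almost every line of slope $\pm c_0$, and hence along every such line by continuity.

At the wall, $Q=0$ and so $Y_+=Y_-$. Follow the left-moving line that reaches the barrier at time $t$ back to the wall. Then follow the right-moving line back to the barrier, which it leaves at some time $t'$. This gives

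$$
Y_-(X(t),t)=Y_+(X(t'),t')+O(c_0^2\eta^2t).
$$

Since $|X|\le\eta c_0t$, we have $|t'-(t-2\tau)|\le2\eta t$. Along the barrier, $Y_+$ changes at a rate $O(c_0^2\eta)$. Replacing $t'$ by $t-2\tau$ therefore adds an error of the same order as before.

At the barrier, $Q=c_0\Delta N/\rho_0$, and we obtain

$$
\Sigma_R(t)-\Sigma_R(t-2\tau)=\frac{c_0}{\rho_0}\big[\Delta N(t)+\Delta N(t-2\tau)\big]+O(c_0^2\eta^2t). \tag{S.6}
$$

The left reservoir obeys the same relation with $\Delta N\to-\Delta N$. Subtracting the two and using $\Sigma_R-\Sigma_L=\hbar\phi/M$ proves Eq. (12). Equations (13) and (14) follow on dividing by $C=K\tau/h$.

### Two-fluid impedance

Let $q=(\rho_Su_S+\rho_Nu_N,\ su_N)$ be the fluxes of particles and entropy. Let $p=(\delta\mu,\delta T)=H\,(\delta\rho,\delta s)$, where $H$ is the positive-definite Hessian of the energy density.

The linear two-fluid equations [15] consist of the two continuity equations and

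$$
M\partial_tu_S=-\partial_x\mu,\qquad M\rho_N\,\partial_t(u_N-u_S)=-s\,\partial_xT .
$$

In matrix form,

$$
\partial_tp=-H\,\partial_xq,\qquad \mathcal L\,\partial_tq=-\partial_xp,\qquad
\mathcal L=\frac{M}{\rho_S}\begin{pmatrix}1&-\rho_N/s\\-\rho_N/s&\rho_0\rho_N/s^2\end{pmatrix}.
$$

The eigenvalues of $\mathcal L^{-1}H$ are $c_1^2$ and $c_2^2$. A right-moving eigenmode has $p=c_i\mathcal Lq$. Any superposition of such modes therefore satisfies $p=\mathcal Zq$, with

$$
\mathcal Z=\mathcal L\,(\mathcal L^{-1}H)^{1/2}=\frac{H+c_1c_2\,\mathcal L}{c_1+c_2}. \tag{S.7}
$$

The last equality holds because the linear function $(z+c_1c_2)/(c_1+c_2)$ equals $\sqrt z$ at both eigenvalues. Left-moving waves satisfy $p=-\mathcal Zq$.

At both faces of the barrier, $q=(d\Delta N/dt,\ sv)$. Hence

$$
\hbar\dot\phi=\delta\mu_R-\delta\mu_L=2\mathcal Z_{11}\frac{d\Delta N}{dt}+2\mathcal Z_{12}\,sv,
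$$

where

$$
\mathcal Z_{11}=\frac{\mu_\rho+A}{c_1+c_2},\qquad s\mathcal Z_{12}=\frac{s\mu_s-A\rho_N}{c_1+c_2}.
$$

Integrating in time gives Eq. (15).
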